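# Rendezvous with delay faults: tight bounds for unbounded faults, and fault-independent cost for bounded ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two labelled agents must meet at a node of an anonymous graph while an adversary delays their moves. We settle the three questions left open by Chalopin, Dieudonné, Labourel and Pelc. Let $\ell$ be the smaller label. For unbounded delays and any fixed known bound $m\ge 60$ on the size of the graph, the optimal cost is $\ell^{\Theta(\log \ell)}$. The previous bounds were linear and exponential in $\ell$. For trees with at most $n$ nodes, the optimal cost is $\Theta(n\ell)$. For delays bounded by an unknown $c$, in graphs of unknown size $n$, we achieve cost $\mathrm{poly}(n,\log\ell)$, independent of $c$, in time $c\cdot\mathrm{poly}(n,\log\ell)$.

## 1. Introduction

### Model

We use the model of [CDLP]. The network is a connected simple graph with $n\ge2$ anonymous nodes and locally numbered ports. Two agents have positive integer labels $\ell<L$, and each knows only its own label. They are placed at different nodes, and an adversary wakes them in possibly different rounds. They run the same deterministic algorithm, with unlimited local computation and with clocks that start at wake-up.

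In each round an agent stays idle or tries to take a port. It sees the degree of its node and its port of entry. A *fault* cancels an attempted move, and the agent notices this. A fault has no effect on an idle agent.

The agents *meet* when they are at the same node at the end of a round. One of them may still be dormant. Crossing inside an edge is not a meeting and is not noticed. The *cost* is the total number of moves until the meeting. The *time* is counted from the earlier wake-up.

There are three fault scenarios.

- *Unbounded:* an agent may be blocked for any finite number of consecutive rounds.
- *Bounded:* it may be blocked for at most $c$ consecutive rounds, where $c$ is unknown.
- *Random:* faults occur independently with probability $p<1$.

Logarithms are binary unless written $\ln$.

### Previous results

To my knowledge, the best bounds in this model are still those of [CDLP].

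1. With unbounded faults, rendezvous in arbitrary graphs is impossible without a bound $m$ on $n$. With such a bound, the cost is between $\Omega(\ell)$ and $m^{O(\ell)}$. The concluding open problem of [CDLP] asks whether cost polynomial in the size and in $\ell$ is possible.
2. With unbounded faults in trees, the cost is between $\Omega(n+\ell)$ and $O(n\ell)$. The optimality of $O(n\ell)$ is left open.
3. With bounded faults, cost $\mathrm{poly}(n)(\log c+\log L)$ is achieved in time $\mathrm{poly}(n)\,c^2L^2$. It is asked whether cost and time can both be polynomial in $n$ and polylogarithmic in $c$ and $\ell$.
4. With random faults, cost $\mathrm{poly}(n,\log L)$ is achieved with high probability. A label-independent high-probability bound is also sketched.

Related work concerns other models. Without faults, time $O(n^4\log n+n^2\log \ell)$ is achievable and nearly optimal [Pat]. Asynchronous agents that may meet inside edges can do so at cost $\mathrm{poly}(n,\log\ell)$ [DPV]. Agents with adversarial but fixed traversal times for each edge can meet at a node in polynomial time [BDPP].

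### New results

**Theorem 1 (unbounded faults).**

(a) There is a 3-regular graph $\Gamma$ with 60 nodes with the following property. If an algorithm guarantees rendezvous in $\Gamma$ at cost at most $K$ for all pairs from some set of $M$ labels, then
$$\log K\ge \left(\tfrac1{16}-o(1)\right)\log^2 M \qquad (M\to\infty).$$
This holds even if the agents know $\Gamma$ and start simultaneously.

(b) There is an algorithm that, given $m$, guarantees rendezvous in every graph with at most $m$ nodes at cost at most $2^{\mathrm{poly}(m)\log^2(2\ell)}$.

So for every fixed $m\ge60$, the optimal worst-case cost for smaller label at most $\ell$ is $2^{\Theta(\log^2\ell)}$. In particular, the concluding problem of [CDLP] has a negative answer.

**Theorem 2 (trees).** For every even $n$ there is a port numbering of the $n$-node path on which, with unbounded faults, every algorithm has cost at least $(n-1)(M/2-1)-1$ for some pair from any set of $M$ labels. Hence the bound $O(n\ell)$ for trees is optimal.

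**Theorem 3 (bounded and random faults).** There are a polynomial $F$ and an algorithm whose only input is the agent's label, such that the following hold with $F=F(n,\log\ell)$.

(a) For every fault pattern, the agents make at most $F$ moves without meeting.

(b) With faults bounded by $c$, they meet within $(c+1)F$ rounds.

(c) With random faults, they meet with probability 1.

The adversary can freeze both agents for $c$ rounds. Thus time polylogarithmic in $c$ is impossible, and the linear dependence in (b) is optimal. Theorem 3 achieves everything else asked for in item 3 and removes $c$ from the cost. For random faults it gives a cost bound that always holds and does not depend on $p$.

The degree of $F$ is large, so the cost bound of [CDLP] can be smaller when $c$ and $L$ are small. We also do not determine the optimal dependence on $m$ in Theorem 1.

## 2. Rendezvous and subsequences

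A *walk* is a sequence of nodes in which consecutive entries are adjacent, and hence distinct. We write $|x|$ for the number of entries of $x$. We write $x\preceq y$ if $x$ is a subsequence of $y$, not necessarily contiguous.

**Lemma 4.** Let $x$ and $y$ be the walks traced by the two agents up to the end of some round. If $x\preceq y$, the agents have met by then.

*Proof.* Index the walks from 0, and let $f$ be strictly increasing with $x_i=y_{f(i)}$. Suppose there is no meeting. We claim that the agents' current indices $i,j$ always satisfy $j<f(i)$.

This holds initially because $x_0\ne y_0$. If it holds before a round, the new indices satisfy $j'\le j+1\le f(i)\le f(i')$, and $j'=f(i')$ would be a meeting. This proves the claim. But $j<f(i)$ is impossible when $j$ is the last index of $y$. ∎

For walks $x=(x_0,\dots,x_r)$ and $y=(y_0,\dots,y_s)$, a *safe schedule* is a lattice path from $(0,0)$ to $(r,s)$ with steps $(1,0),(0,1),(1,1)$, all of whose points $(i,j)$ satisfy $x_i\ne y_j$.

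**Lemma 5.** If $x_0\neq y_0$, $x_r\ne y_s$, and neither walk is a subsequence of the other, then a safe schedule exists.

*Proof.* Start at $(0,0)$. At each step increase $i$, and also increase $j$ exactly when $x_{i+1}=y_j$. Every point reached is safe, since consecutive entries of $y$ differ. We never need to increase $j$ beyond $s$, as that would give $y\preceq x$. We obtain a safe path $(i,\phi(i))_{0\le i\le r}$ starting at $(0,0)$.

Apply the same construction backwards from $(r,s)$, with the roles of the walks exchanged. It gives a safe path $(\psi(j),j)_{0\le j\le s}$ ending at $(r,s)$.

The nondecreasing map $\psi\circ\phi$ of $\{0,\dots,r\}$ to itself has a fixed point $i$. Both paths contain $(i,\phi(i))$. Follow the first path to this point and the second one afterwards. ∎

An agent may choose its ports according to its clock and the faults it has seen. The next lemma shows that unbounded faults make this useless.

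**Lemma 6.** Suppose an algorithm guarantees rendezvous in $G$ with unbounded faults and simultaneous start, at cost at most $K\in\mathbb N$, for all pairs from a finite label set $\Lambda$. Fix a node $o$. Then there are walks $w_\lambda$ ($\lambda\in\Lambda$) starting at $o$, with $|w_\lambda|\le K+2$, that have the following property.

Let $\lambda\ne\mu$ and let $\gamma$ be a port-preserving automorphism of $G$. If $\gamma w_\lambda$ and $w_\mu$ have different first entries and different last entries, then one is a subsequence of the other.

*Proof.* Let $S=\{t_1<\dots<t_{K+1}\}$ be a set of rounds. Run each agent $\lambda\in\Lambda$ alone from $o$, with faults exactly in the rounds outside $S$. Colour $S$ by the list of the decisions of all these agents in rounds $t_1,\dots,t_{K+1}$, where a decision is a port or "idle". There are finitely many colours. By Ramsey's theorem, there is an infinite set $H$ of rounds all of whose $(K+1)$-subsets have the same colour.

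Let $w_\lambda$ be the walk from $o$ given by the decisions of $\lambda$ in this colour before the first "idle". If there is no "idle", use all $K+1$ decisions.

A decision depends only on the past, and every smaller finite subset of $H$ extends to a $(K+1)$-subset by adding later rounds. So suppose $\lambda$ is released in any $i\le|w_\lambda|-1$ rounds of $H$ and is blocked otherwise. Then it makes the first $i$ steps of $w_\lambda$, in exactly those rounds. If $w_\lambda$ has at most $K$ steps and the agent stays blocked after completing it, then it chooses "idle" in every later round of $H$. Started at $\gamma o$, the agent behaves in the same way along $\gamma w_\lambda$.

Suppose the property fails for $\lambda,\mu,\gamma$. Lemma 5 gives a safe schedule for $\gamma w_\lambda$ and $w_\mu$. Start $\lambda$ at $\gamma o$ and $\mu$ at $o$. Carry out the schedule in successive rounds of $H$, blocking each agent whenever the schedule does not move it.

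If either walk has $K+1$ steps, the cost exceeds $K$ without a meeting, a contradiction. Otherwise, from then on impose faults exactly in the rounds outside $H$. An idle agent cannot tell whether it was blocked, so by induction both agents are idle in all later rounds of $H$. They never move again and never meet. This adversary is legal because $H$ is infinite, so we again have a contradiction. ∎

## 3. Lower bounds

### Proof of Theorem 2

Number the ports so that the reflection $\gamma$ of the path preserves them. This is possible because $n$ is even. Let $K$ bound the cost for all pairs from a set of $M$ labels, and apply Lemma 6 with $o$ an end of the path.

At least $M/2$ of the walks $w_\lambda$ end in the same half of the path. For any two of them, one of $\gamma w_\lambda$ and $w_\mu$ is a subsequence of the other.

Let $\chi(x)$ be the length of a longest subsequence of $x$ that alternates between the two ends of the path. Suppose $x\preceq y$, and $x,y$ start at opposite ends. A longest alternating subsequence of $x$ begins with the starting node of $x$. In $y$ we can prepend the starting node of $y$ to it. Hence $\chi(y)>\chi(x)$.

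Since $\chi(\gamma x)=\chi(x)$, our walks have pairwise different positive values of $\chi$. One of them has $\chi\ge M/2$, and therefore at least $(n-1)(M/2-1)$ steps. It has at most $K+1$ steps. ∎

### Words whose translates have a short common supersequence

For a word $w$ over the alternating group $A_5$ and $g\in A_5$, let $gw$ be the word obtained by multiplying every letter on the left by $g$.

**Lemma 7.** Let $w,w'$ be words over $A_5$ of lengths $N$ and $N+d$, with $gw\preceq w'$ for every 3-cycle $g$. If $k\ge1$ is an integer and $9\cdot16^k d<N$, then $d\ge 2^{k(k-1)}$.

The proof uses the principle that commutators of maps close to the identity are much closer to it, as in the Zassenhaus lemma and in [Gh]. Iterated commutators in $A_5$ are used as in [Ba].

*Proof.* Put $\eta=4^{-k}$ and $[N]=\{1,\dots,N\}$. A *$g$-map* is a strictly increasing partial map $E$ from $[N]$ to $[N]$ with $w(E(x))=g\,w(x)$ on its domain. It has *parameters* $(\alpha,\theta,D)$ if:

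- it is undefined on at most $\alpha$ points;
- $e^{-\theta}\le \dfrac{E(x)-E(y)}{x-y}\le e^\theta$ for all distinct $x,y$ in its domain;
- $|E(x)-x|\le D$ on its domain.

The inverse of a $g$-map is a $g^{-1}$-map with the same parameters. Under composition, the first two parameters add.

*Step 1. Every 3-cycle $g$ has a $g$-map with parameters $(9d/\eta,\eta,d)$.*

Let $f_g:[N]\to[N+d]$ embed $gw$ in $w'$. The function $h(x)=f_g(x)-x$ is nondecreasing, with values in $[0,d]$. For $x<y$ in $[N]$, call the real interval $[x,y]$ *steep* if $h(y)-h(x)>\eta(y-x)$.

Choose a minimal family of steep intervals whose union is the union of all steep intervals. No point lies in three of its members. So the increments of $h$ over its members sum to at most $2d$, and their total length is at most $2d/\eta$. They therefore contain at most $4d/\eta$ integers. Remove these integers from the domain of $f_g$. On the remaining points, the difference quotients of $f_g$ lie in $[1,1+\eta]$.

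Do the same for the 3-cycle $g^2$. The images of the two restricted maps share at least
$$2(N-4d/\eta)-(N+d)\ge N-9d/\eta$$
points. If $f_g(y)=f_{g^2}(x)$, then $g\,w(y)=g^2w(x)$ and $|y-x|\le d$. So $f_g^{-1}\circ f_{g^2}$, formed from the restricted maps, is as required.

*Step 2. Let $U$ be a $g$-map and $V$ an $h$-map, both with parameters $(\alpha,\theta,D)$, where $\theta\le1$. Then $V^{-1}U^{-1}VU$ is an $h^{-1}g^{-1}hg$-map with parameters $(4\alpha,4\theta,4\theta D)$.*

Only the last parameter needs proof. For $x_0$ in the domain put
$$x_1=U(x_0),\quad x_2=V(x_1),\quad x_3=U^{-1}(x_2),\quad x_4=V^{-1}(x_3).$$
The map $U^{-1}$ sends $x_1,x_2$ to $x_0,x_3$. The map $V^{-1}$ sends $x_2,x_3$ to $x_1,x_4$. Therefore
$$|(x_3-x_0)-(x_2-x_1)|\le(e^\theta-1)|x_2-x_1|\le2\theta D,$$
$$|(x_4-x_1)-(x_3-x_2)|\le(e^\theta-1)|x_3-x_2|\le2\theta D.$$
The two expressions inside the absolute values on the left sum to $x_4-x_0$. Thus $|x_4-x_0|\le4\theta D$.

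*Step 3. Iteration.*

Two 3-cycles whose supports share exactly one point have a 3-cycle as their commutator. By conjugation, every 3-cycle is a commutator of two 3-cycles. So we may apply Step 2 repeatedly, to all 3-cycles at once.

After $j$ repetitions the second parameter is $4^{j-k}$. After $k$ repetitions, every 3-cycle $g$ has a $g$-map $E$ that is undefined on at most $9\cdot16^kd<N$ points and satisfies
$$|E(x)-x|\le d\prod_{j=0}^{k-1}4^{j+1-k}=d\,2^{-k(k-1)}.$$
Take any $x$ in its domain. Since $w(E(x))=g\,w(x)\ne w(x)$, we have $|E(x)-x|\ge1$. ∎

### Proof of Theorem 1(a)

The permutations $\sigma=(1\,2\,3\,4\,5)$ and $\tau=(1\,2)(3\,4)$ generate $A_5$. Let $\Gamma$ have node set $A_5$, with ports $0,1,2$ at $x$ leading to $x\sigma,x\sigma^{-1},x\tau$. Left multiplication by any $g\ne1$ is a port-preserving automorphism without fixed nodes.

We may assume $K+2\le2^{\log^2M}$, since otherwise we are done. Apply Lemma 6, and keep $s\ge M/60$ labels whose walks end at the same node.

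For any two kept labels and any $g\ne1$, the walks $gw_\lambda$ and $w_\mu$ have different first entries and different last entries. So one is a subsequence of the other. They are not equal, so their lengths differ. List the kept walks by increasing length as $w_1,\dots,w_s$. Then $gw_i\preceq w_{i+1}$ for all $i<s$ and all $g\ne1$.

All lengths lie in $[1,K+2]$. Hence some two consecutive lengths $N$ and $N+d$ satisfy
$$\frac dN\le (K+2)^{1/(s-1)}-1=O\!\left(\frac{\log^2M}{M}\right).$$
Lemma 7 applies with $k=(\frac14-o(1))\log M$ and gives $K+2\ge d\ge2^{k(k-1)}$. ∎

## 4. The upper bound for unbounded faults

Fix $m$. All graphs in this section have at most $m$ nodes.

A *tour* $V$ is a deterministic navigation procedure that, from every node $v$ of every graph, produces a closed walk $V(v)$ starting at $v$. Its number of entries, denoted $|V|$, must not depend on the graph or on $v$. An agent executes a tour by retrying each move until it succeeds.

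By [Re], there is a tour $R$ with $P=\mathrm{poly}(m)$ steps that visits all nodes: follow a universal exploration sequence and then backtrack. Let $R^B$ be $R$ repeated $B$ times. Every sequence of at most $B$ nodes is a subsequence of $R^B(v)$.

A *chain of height $T$* is a sequence of tours $V_0,\dots,V_T$ such that
$$V_t(u)\preceq V_{t+1}(v)$$
for every $t<T$, every graph, and all nodes $u,v$, including $u=v$. Its *size* is $|V_T|$.

The *basic chain* has $V_0(v)=(v)$ and $V_{t+1}=R^{|V_t|}$. At height $T$ its size is at most $(P+1)^T$. The next lemma nearly doubles the height of a chain while multiplying its size by a polynomial in the height.

**Lemma 8.** There are positive integers $k,C\le\mathrm{poly}(m)$ with the following property. From a chain of height $T>C$ and size $N$, one can compute a chain of height $2(T-C)$ and size at most $(2PT+1)^kN$.

*Proof.* An *instance* is a triple $\iota=(G,u,v)$, where $G$ is a port-numbered graph on $\{1,\dots,n\}$ with $n\le m$, and $u,v$ are nodes of $G$. The number $Q$ of instances satisfies $\log Q=O(m^2\log m)$. Put
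$$z=(2Q)^2,\qquad k=\lceil P\ln z\rceil,\qquad C=\lceil k\log_z P\rceil.$$

For $i\in\mathbb N=\{0,1,\dots\}$, let $r_i(v)$ be the node reached after $i$ steps when $R$ is repeated indefinitely from $v$. This has period $P$ in $i$, and every node occurs in each period. For $x\in\mathbb N^k$ put
$$r_x(v)=r_{x_k}(\cdots r_{x_2}(r_{x_1}(v))\cdots).$$

*Step 1: an order-preserving coupling.* Given an instance $\iota=(G,u,v)$ and a vector $s\in\{0,\dots,P-1\}^k$, we define a map $f_{\iota,s}:x\mapsto y$ on $\mathbb N^k$. Set $u_0=u$ and $v_0=v$. For $j=1,\dots,k$ set
$$y_j=\begin{cases}x_j&\text{if }u_{j-1}=v_{j-1},\\ x_j+s_j&\text{otherwise,}\end{cases}
\qquad u_j=r_{x_j}(u_{j-1}),\qquad v_j=r_{y_j}(v_{j-1}).$$
Thus $u_k=r_x(u)$ and $v_k=r_y(v)$. Let $e_{\iota,s}(x)$ be 0 if these two nodes are equal, and 1 otherwise. It depends only on $x$ modulo $P$.

The shift $y_j-x_j$ depends only on $x_1,\dots,x_{j-1}$ modulo $P$. Hence $f_{\iota,s}$ is strictly increasing in lexicographic order, and it induces a permutation of $\mathbb Z_P^k$.

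Fix $\iota$ and $x$, and choose $s$ uniformly at random. If $u_{j-1}=v_{j-1}$, then $u_j=v_j$. Otherwise, conditionally on $s_1,\dots,s_{j-1}$, we have $u_j=v_j$ with probability at least $1/P$. Therefore
$$\Pr_s[e_{\iota,s}(x)=1]\le(1-1/P)^k\le1/z.\tag{1}$$

*Step 2: slowly growing ranks.* We choose vectors $s^0,s^1,\dots$ and functions $h_t:\mathbb Z_P^k\to\mathbb N$. Start with $h_0=0$. Once $s^t$ is chosen, define
$$h_{t+1}(y)=\max\{\,h_t(x)+e_{\iota,s^t}(x)\;:\;\iota\text{ an instance},\ f_{\iota,s^t}(x)=y\text{ in }\mathbb Z_P^k\,\}.\tag{2}$$
Let $\Phi_t=\sum_x z^{h_t(x)}$. Bound the maximum by a sum and use (1). For uniformly random $s^t$ this gives
$$\mathbb E\,\Phi_{t+1}\le\sum_\iota\sum_x z^{h_t(x)}\,\mathbb E\, z^{e_{\iota,s^t}(x)}\le 2Q\,\Phi_t=\sqrt z\,\Phi_t.$$
Take as $s^t$ the lexicographically first vector for which $\Phi_{t+1}\le\sqrt z\,\Phi_t$. It can be found by exhaustive search from $m$ alone. Then $\Phi_t\le P^kz^{t/2}$, so
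$$h_t(x)\le t/2+C\quad\text{for all }x.\tag{3}$$

*Step 3: the new chain.* For $0\le t\le2(T-C)$, let $V'_t(u)$ be the concatenation of the node sequences
$$V_{h_t(x)}(r_x(u)),\qquad x\in\{0,\dots,Pt\}^k,$$
in lexicographic order of $x$. The argument of $h_t$ is read modulo $P$. By (3), all the indices $h_t(x)$ are at most $T$.

This is a tour, executed by $k$ nested loops. The outermost loop follows $R^t$. At each of its $Pt+1$ entries it suspends its walk and runs the next loop from the current node. The innermost loop runs $V_{h_t(x)}$ at each of its entries. Every inner call returns to the node where it began, so the suspended walk can be resumed. The length is independent of the graph and is at most $(2PT+1)^kN$.

It remains to check the chain property. Fix $\iota=(G,u,v)$ and $t<2(T-C)$. The map $f_{\iota,s^t}$ sends $\{0,\dots,Pt\}^k$ into $\{0,\dots,P(t+1)\}^k$ and is strictly increasing. So it suffices to show, for $y=f_{\iota,s^t}(x)$, that
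$$V_{h_t(x)}(r_x(u))\preceq V_{h_{t+1}(y)}(r_y(v)).$$
By (2), $h_{t+1}(y)\ge h_t(x)$. If the inequality is strict, use the chain property of $V$. If equality holds, then $e_{\iota,s^t}(x)=0$ and the two walks are identical. ∎

### Proof of Theorem 1(b)

Put $T_j=2C+2^j$, so that $T_{j+1}=2(T_j-C)$. Start with the basic chain of height $T_0$ and apply Lemma 8 $j$ times. The result has height $T_j$, and the logarithm of its size is at most
$$T_0\log(P+1)+k\sum_{i<j}\log(2PT_i+1)\le\mathrm{poly}(m)(j+1)^2.$$
Taking $j=2^i$ gives, for each $i\ge0$, a chain $V^{(i)}$ of height at least $2^{2^i}$ and size $N_i\le2^{\mathrm{poly}(m)4^i}$.

Set $B_0=1$ and $B_{i+1}=(PB_i+1)N_i$. For a label $\lambda$, let $i$ be least with $\lambda\le2^{2^i}$. Obtain the tour $W_\lambda$ from $V^{(i)}_\lambda$ by replacing each entry $v$ with the closed walk $R^{B_i}(v)$. Summing a geometric series and using $2^i\le2\log(2\lambda)$, we get
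$$\log|W_\lambda|\le\log B_{i+1}\le q(m)\log^2(2\lambda)$$
for a polynomial $q$.

**Algorithm.** The agent with label $\lambda$ executes $W_\lambda$ and stops.

*Correctness.* We claim that $W_\ell(u)\preceq W_L(v)$ for all $u,v$. If both labels use the same chain, this follows from the chain property, since applying one substitution to both words preserves $\preceq$. If they use chains $i<i'$, then $|W_\ell|\le B_{i+1}\le B_{i'}$, and $W_L(v)$ contains $R^{B_{i'}}(v)$. This proves the claim. Without a meeting, both agents would eventually finish their tours, contradicting Lemma 4.

*Cost.* The walk $W_L(v)$ consists of copies of $R$ separated by at most one step. So any $2P$ consecutive moves of the larger agent enter every node. If the smaller agent does not move during them, the agents meet. The total cost is therefore at most $(2P+2)|W_\ell|$. ∎

## 5. Bounded and random faults

Let $b$ be the binary length of $\ell$, and put $k_*=\max(n,b+1)$. We regard edges as unit segments and use the following published result.

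**Asynchronous rendezvous theorem [DPV].** There is a deterministic procedure that generates an infinite route from a label and the observed degrees and ports. There is also a polynomial $\Pi$, nondecreasing in each variable, with the following property. Let two agents with distinct labels start at different nodes of an $N$-node graph and move continuously along their routes, with arbitrary speeds and pauses. Then they occupy the same point, possibly inside an edge, by the time one of them has completed $\Pi(N,b)$ steps. Here $b$ is the binary length of the smaller label.

We also borrow two ideas. From [DPV] we take the idea that one agent's progress forces progress of the other. From [CDLP] we take the idea of following each route step with label-dependent moves on the same edge.

### Routes that recover from a bad start

**Lemma 9.** There are an integer $a\ge1$ and a procedure generating an infinite route for each label, such that the following hold in every $n$-node graph $G$ for all integers $k\ge k_*$.

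(i) Every walk with at most $k$ entries is a subsequence of the walk formed by the first $k^a$ steps of any route.

(ii) Let two points start anywhere within the first $k$ steps of routes with labels $\ell$ and $L$. Let them move forward along these routes, piecewise linearly, until one has completed step $k^a$. Then they coincide at some moment of this motion.

*Proof.* Form $G^+$ by attaching a triangle $vv'v''$ to each node $v$, with the new ports numbered by a fixed rule. An agent in $G$ can simulate the route of [DPV] in $G^+$, performing the triangle steps only in memory. Its route in $G$ consists of the remaining steps, which we call *real*.

For a walk $z_1,\dots,z_q$ in $G$, build a graph $H$ from copies $0,\dots,q$ of $G^+$. For each $i$, remove the edge $z_i'z_i''$ from copies $i-1$ and $i$. Then join $z'_i$ in each of these two copies to $z''_i$ in the other, keeping the port numbers. No edge is removed twice, because $z_i\ne z_{i+1}$.

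The graph $H$ is simple and connected and has $3n(q+1)$ nodes. Its projection to $G^+$ preserves degrees and ports. So routes of [DPV] in $H$ project to those in $G^+$. After collapsing the triangles, they project to our routes in $G$.

(i) Build $H$ from the given walk, and start the given agent in copy 0. Hold a second agent, with a different label from $\{1,2\}$, at a node of copy $q$. The first agent reaches it within $\Pi(3n(q+1),2)$ steps. On the way it first enters copies $1,\dots,q$ in this order, and it first enters copy $i$ by an edge lying over $z_i$. So its route in $G$ visits $z_1,\dots,z_q$ in order within that many steps. This also shows that the route in $G$ is infinite.

(ii) Build $H$ from any walk with $q=2k+3$ entries. Start the agents over their starting nodes, one in copy 0 and the other in copy $q$.

Triangle steps uninterrupted by a real step stay within two adjacent copies. Hence, until it begins real step $k+1$, the first agent stays in copies $0,\dots,k+1$. Likewise, the second stays in copies $k+2,\dots,q$. We can therefore bring both to the positions corresponding to the given starting points without a meeting.

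Now lift the given motion to $H$. Whenever an agent has triangle steps to perform, pause the given motion while it performs them. A meeting in $H$ projects to a coincidence in $G$. Such a meeting occurs by the time one agent has made $\Pi(3n(2k+4),b)$ steps in $H$.

Since $k\ge\max(n,b,2)$, both bounds are at most $k^a$ for a suitable constant $a$. ∎

### The algorithm

For a label $\lambda$ of binary length $b_\lambda$, define the infinite code
$$\beta_1\beta_2\cdots=1^{b_\lambda}\,0\;\mathrm{bin}(\lambda)\;000\cdots.$$
The codes of $\ell$ and $L$ differ within their first $2b+1$ positions.

**Moves.** The agent works in stages $s=1,2,\dots$. In stage $s$ it first makes step $s$ of its route from Lemma 9. This move has *type* 2. It then makes $2s$ moves back and forth on the same edge, of types $\beta_1,\dots,\beta_{2s}$. The first $s$ stages contain $(s+1)^2-1$ moves.

**Phases.** Put $k_j=2^{(4a)^j}$, so that $k_{j+1}=k_j^{4a}$. Phase $i\ge0$ consists of the stages $s$ with $k_{3i}<s\le k_{3i+3}$. Stages 1 and 2 also belong to phase 0. Put $K_i=(k_{3i+3}+1)^2$. This exceeds the number of moves in phases $0,\dots,i$.

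**Timing.** Local rounds are numbered from 1. In phase $i$ the agent obeys two rules.

1. If its next move has type $\tau$, it attempts that move, until it succeeds, in exactly those local rounds $t$ for which
$$\lfloor K_i\ln t\rfloor\equiv2\tau\pmod 6.$$
2. It makes one *pause*, which overrides rule 1. If it makes the first move of stage $k_{3i+1}$ in local round $t_0$, it stays idle through local round $(K_i+1)t_0$.

### Analysis

**Lemma 10.** If $k_{3i}\ge k_*$, then for every fault pattern, no agent completes phase $i$ without the agents having met.

*Proof.* Put $j=3i$ and $K=K_i$. Let $A$ be the agent woken first, and let $B$ be woken $\delta\ge0$ rounds later. We use the clock of $A$. Let $t_3$ be the first round in which an agent completes phase $i$, and suppose there is no meeting by the end of $t_3$.

An agent's *progress* is the number of type-2 moves it has made. Its *current edge* is the edge of its last move.

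*Step 1: progress is forced.* For every $h\ge j$, up to round $t_3$ we have:
$$\text{if one agent has progress}\ge k_{h+1},\text{ then the other has progress}>k_h.\tag{4}$$
Otherwise the walk of the other agent has at most $(k_h+1)^2\le k_h^4$ entries. By Lemma 9(i), it is a subsequence of the first $k_h^{4a}=k_{h+1}$ steps of the first agent's route. It is then a subsequence of that agent's actual walk, and Lemma 4 gives a meeting.

*Step 2: simultaneous moves have equal types.* By (4), both agents have progress greater than $k_{j+2}$ at $t_3$. So $A$ reaches progress $k_{j+1}$ in some round $t_0$, and its pause ends in round $t_1=(K+1)t_0<t_3$.

By (4), $B$ has progress greater than $k_j$ at $t_0$. Thus $\delta<t_0$, and all moves of both agents in $(t_1,t_3]$ belong to phase $i$. For $t>t_1$,
$$0\le K\ln t-K\ln(t-\delta)\le\frac{K\delta}{t-\delta}<1.$$
So the integers $\lfloor K\ln t\rfloor$ and $\lfloor K\ln(t-\delta)\rfloor$ differ by at most 1. If both agents move in a round $t\in(t_1,t_3]$, both integers are even and hence equal. The two moves then have the same type.

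*Step 3: the current edges are different.* Let $t_2$ be the first round after $t_1$ that contains a type-2 move. Then $t_2\le t_3$. We claim that the current edges differ at the end of every round in $[t_2,t_3]$. Current edges change only through type-2 moves, so it suffices to consider a round in which some agent makes a type-2 move, say from $x$ to $y$.

Suppose the other agent's current edge at the end of this round is also $xy$. As there is no meeting, that agent is now at $x$ and was not at $x$ before the round. So it has just moved from $y$ to $x$. By Step 2, its move also has type 2.

The agents have thus begun stages in the same round and are at opposite ends of one edge. Each has more than $2k_*\ge 2b+2$ further moves to make on this edge, and at least one of them finishes these moves by $t_3$. While both are making these moves, a move by only one agent causes a meeting. So their next $2b+1$ moves are simultaneous. By Step 2, their codes agree in the first $2b+1$ positions, a contradiction.

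*Step 4: a motion without a coincidence.* At $t_1$, agent $A$ has progress exactly $k_{j+1}$. By (4), $B$ then has progress less than $k_{j+2}$. Hence both have progress at most $k_{j+2}$ at the end of $t_2$.

From that moment on, give each agent a *shadow* that rests at the midpoint of its current edge. When the agent makes a type-2 move from a node $x$, its shadow moves forward along the route during that round, through $x$, to the midpoint of the next route edge.

By Step 3, the shadows are different at the ends of rounds. Strictly inside a round, a moving shadow is at distance less than $1/2$ from the node its agent is leaving. The other shadow is either at a midpoint or at distance less than $1/2$ from a different node. So the shadows never coincide.

However, both shadows start within the first $k_{j+2}$ steps of their routes. By $t_3$, one of them has completed $k_{j+3}-1\ge k_{j+2}^a$ steps. This contradicts Lemma 9(ii). ∎

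### Proof of Theorem 3

Let $i$ be least with $k_{3i}\ge k_*$. Then $k_{3i+3}\le k_*^{(4a)^6}$, so $K_i$ is bounded by a polynomial in $n$ and $\log\ell$.

(a) By Lemma 10, the agents make fewer than $2K_i$ moves up to their meeting.

(b) Consider the earlier agent in a phase $h$, and write $K=K_h$. Suppose that after round $t$ it is ready to make a move of type $\tau$. Put $\hat t=\max(t,K(c+1))$. Choose an integer $q\equiv2\tau\pmod6$ with
$$K\ln\hat t<q\le K\ln\hat t+6.$$
The interval $[e^{q/K},e^{(q+1)/K})$ lies after $t$ and has length at least $\hat t/K\ge c+1$. It thus contains $c+1$ consecutive rounds in which rule 1 allows the move. The adversary cannot block all of them, so the move is made by time $e^{7/K}\hat t$.

Each move therefore multiplies $\hat t$ by at most $e^{7/K}$, and the pause multiplies it by at most $K+1$. There are fewer than $K$ moves in the phase. If the phase starts by time $T$, where $T\ge c+1$, it ends by time
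$$e^7(K+1)K\,T\le K^4T.$$
Since $K_{h+1}\ge K_h^2$, we have $\prod_{h\le i}K_h\le K_i^2$. So, unless the agents meet first, the earlier agent completes phase $i$ by time $(c+1)K_i^8$. By Lemma 10 they have met by then.

(c) Rule 1 allows each pending move in infinitely many rounds. With probability 1, every move therefore eventually succeeds, and Lemma 10 gives a meeting.

Take for $F$ any polynomial upper bound on $K_i^8$. ∎
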